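\documentclass[a4paper,reqno,11pt]{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{introtheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\bB}{\mathfrak{B}}
\newcommand{\mM}{\mathfrak{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\operatorname{id}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\red}{\mathrm{r}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\Mloc}{M_{\mathrm{loc}}}
\DeclareMathOperator{\clspan}{\overline{span}}

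\title[Reconstruction of essential Cartan pairs]{A short proof of the reconstruction theorem for essential Cartan pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
	We give an elementary proof of Taylor's theorem \cite{Taylor} that every essential Cartan pair is modelled by the essential $C^*$-algebra of its Weyl twist.
	We compute the expectation of a normaliser by compressing the normaliser into the subalgebra, and we obtain the isomorphism by writing down its graph.
	The proof uses neither aperiodicity, nor injective hulls, nor the full groupoid $C^*$-algebra, and it makes no countability assumptions.
\end{abstract}

\maketitle

\section{Introduction}

A well-placed commutative subalgebra can supply coordinates for a $C^*$-algebra.
Building on work of Kumjian \cite{Kumjian}, Renault \cite{Renault} proved that a separable $C^*$-algebra with a Cartan subalgebra is the reduced $C^*$-algebra of a twist over a Hausdorff \'etale groupoid.
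This twist, the \emph{Weyl twist}, is assembled from the normalisers of the subalgebra.
Kwa\'sniewski and Meyer \cite{KM_Cartan} and Raad \cite{Raad} later removed the separability hypothesis.

The Weyl twist exists for every regular maximal abelian subalgebra, but its groupoid need not be Hausdorff when there is no conditional expectation (see \cite{Pitts_II}).
The reduced $C^*$-algebra may then be too large, and Exel and Pitts \cite{ExelPitts} and Kwa\'sniewski and Meyer \cite{KM_Ess} introduced \emph{essential} quotients of it.
Taylor \cite{Taylor} extended Renault's theorem to this setting.
He considers \emph{essential Cartan pairs}: regular maximal abelian inclusions $A\subseteq B$ with a faithful expectation whose values lie in the local multiplier algebra $\Mloc(A)$.
The purpose of this article is to give a short proof of his result.

\begin{introtheorem}[see Theorem~\ref{thm-main}]\label{intro-thm}
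	Let $(G,\Sigma)$ be the Weyl twist of an essential Cartan pair $A\subseteq B$, and let $E\colon B\to\Mloc(A)$ be a faithful local expectation.
	Then there is a ${}^*$-isomorphism $C^*_\ess(G,\Sigma)\to B$ which maps $C_0(G^{(0)})$ onto $A$ and carries the canonical local expectation of $C^*_\ess(G,\Sigma)$ to $E$.
\end{introtheorem}

Each normaliser $n$ determines a section $\hat n$ of the line bundle of the twist, and the isomorphism should send $\hat n$ to $n$.
The proof in \cite{Taylor} has two substantial parts.
The first determines $E(n)$, by showing that the inclusion is aperiodic and then applying the theory of aperiodic bimodules and pseudoexpectations of Kwa\'sniewski and Meyer.
The second constructs the homomorphism.
It defines a bimodule map for each normaliser, combines these maps on an auxiliary ${}^*$-algebra, descends to the convolution algebra, extends to the full $C^*$-algebra, and descends again to the essential quotient.

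We replace each part by a few lines.
For the first, every non-empty open subset of the spectrum of $A$ supports a non-zero function $a$ with $ana\in A$ (Lemma~\ref{lem-compress}).
An expectation has no freedom on such compressions, and this determines $E(n)$.
For the second, we take the closed span of the pairs $(n,\hat n)$ in $B\oplus C^*_\red(G,\Sigma)$.
This is a $C^*$-algebra on which the two expectations agree, so it maps onto $B$ and onto $C^*_\ess(G,\Sigma)$ with the same kernel.
No linear map has to be shown to be well defined or bounded along the way.

The ingredients have precedents.
The sections $\hat n$ are those of Renault \cite[Section~5]{Renault}, and they also appear in \cite{Taylor}.
Lemma~\ref{lem-compress} separates fixed points from moved points, as do Renault's proof that the conditional expectation is unique \cite[Proposition~4.3]{Renault} and the study of smooth normalisers in \cite{ExelPitts}.
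The value of $E(n)$ was first found by Pitts \cite[Section~3]{Pitts_I}, using Frol\'ik decompositions.
The graph argument is Goursat's lemma for $C^*$-algebras, and it expresses the familiar principle that a $C^*$-algebra with a faithful state is determined by the joint moments of its generators (cf.\ \cite[Lecture~4]{NicaSpeicher}).
Our contribution is to show that these observations suffice.

Section~\ref{sec-twists} recalls the objects occurring in Theorem~\ref{intro-thm} and proves two small lemmata about them.
Section~\ref{sec-reconstruction} contains the proof.
Apart from the construction of those objects and basic $C^*$-algebra theory, it quotes only the fact that expectations are bimodule maps.
Section~\ref{sec-general} gives a by-product and an example, neither of which is needed for the theorem.

\section{Twists and their $C^*$-algebras}\label{sec-twists}

Let $G$ be an \'etale groupoid whose unit space $X=G^{(0)}$ is locally compact and Hausdorff.
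We do not assume that $G$ is Hausdorff or second-countable.
The source map $s$ takes each open bisection homeomorphically onto an open subset of $X$, so open bisections are locally compact and Hausdorff.

A \emph{twist} over $G$ is a locally trivial central extension $X\times\TT\hookrightarrow\Sigma\twoheadrightarrow G$.
Its line bundle $L\to G$ consists of the symbols $\lambda\cdot\sigma$ with $\lambda\in\CC$ and $\sigma\in\Sigma$, subject to $\lambda\cdot(z\sigma)=(\lambda z)\cdot\sigma$ for $z\in\TT$.
It has the operations
\[
	(\lambda\cdot\sigma)(\mu\cdot\tau)=\lambda\mu\cdot\sigma\tau,\qquad
	(\lambda\cdot\sigma)^*=\bar\lambda\cdot\sigma^{-1},\qquad
	|\lambda\cdot\sigma|=|\lambda|.
\]
Over $X$ we have $L|_X=X\times\CC$, so functions on $X$ become sections of $L$ when extended by zero.

For an open bisection $U$, we write $\Cc_c(U,\Sigma)$ for the compactly supported continuous sections of $L|_U$, and $\Cc_0(U,\Sigma)$ for the continuous sections of $L|_U$ vanishing at infinity.
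Both are extended by zero to $G$.
The spaces $\Cc_c(U,\Sigma)$ together span a ${}^*$-algebra $\Cc_c(G,\Sigma)$ under the operations
\begin{equation}\label{eq-convolution}
	(fg)(\gamma)=\sum_{\eta\zeta=\gamma}f(\eta)g(\zeta),\qquad f^*(\gamma)=f(\gamma^{-1})^*.
\end{equation}
As in \cite{Taylor}, we use the standard description of the reduced $C^*$-algebra by sections.

\begin{proposition}[{\cite{Bice}, \cite[Proposition~3.15]{BKM}}]\label{prop-reduced}
	The reduced $C^*$-algebra $C^*_\red(G,\Sigma)$ is an algebra of sections of $L$ with the operations \textup{(\ref{eq-convolution})}.
	It contains $\Cc_c(G,\Sigma)$ as a dense subalgebra and $C_0(X)$ as a $C^*$-subalgebra, and $\sup_{\gamma\in G}|f(\gamma)|\leq\|f\|$ for all its elements $f$.
\end{proposition}

In particular, for $f\in C^*_\red(G,\Sigma)$ and $x\in X$ we have
\begin{equation}\label{eq-squares}
	(f^*f)(x)=\sum_{s(\gamma)=x}|f(\gamma)|^2.
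\end{equation}
If $f\in\Cc_c(U,\Sigma)$ then $f^*f\in C_0(X)$ and this sum has at most one non-zero term, so $\|f\|=\sup|f|$.
Taking closures gives $\Cc_0(U,\Sigma)\subseteq C^*_\red(G,\Sigma)$.

\subsection{The essential quotient}

The \emph{local multiplier algebra} $\Mloc(C_0(X))$ is the inductive limit of the commutative $C^*$-algebras $C_{\mathrm b}(Y)$, where $Y$ runs through the dense open subsets of $X$.
Let $\bB(X)$ be the algebra of bounded Borel functions on $X$, and let $\mM(X)$ be the ideal of those which vanish outside a meagre set.
Since $X$ is a Baire space, extension by zero embeds $\Mloc(C_0(X))$ isometrically in $\bB(X)/\mM(X)$.
This is the identification used in \cite{Taylor}; we shall not need its surjectivity.

\begin{lemma}\label{lem-detect}
	For each non-zero $d\in\Mloc(C_0(X))$ there is a non-empty open set $W\subseteq X$ such that $ad\neq0$ for every non-zero $a\in C_0(W)$.
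	\begin{proof}
		Put $\eps=\|d\|/2$, and choose a dense open set $Y$ and $g\in C_{\mathrm b}(Y)$ with $\|d-g\|<\eps$.
		Then $\|g\|>\eps$, so the open set $W=\{x\in Y:|g(x)|>\eps\}$ is non-empty.
		For non-zero $a\in C_0(W)$ we have $\|ad\|\geq\|ag\|-\|a\|\|d-g\|\geq\|a\|(\eps-\|d-g\|)>0$.
	\end{proof}
\end{lemma}

If $f\in\Cc_c(U,\Sigma)$ then $f|_X$ is continuous on $V=U\cap X$ and zero elsewhere, so it is continuous on the dense open set $X\setminus\partial V$.
By linearity and continuity, restriction to $X$ therefore defines a contractive $C_0(X)$-bimodule map
\[
	EL\colon C^*_\red(G,\Sigma)\to\Mloc(C_0(X)),\qquad EL(f)=f|_X+\mM(X),
\]
which is the identity on $C_0(X)$.

\begin{definition}[{\cite{Bice}, \cite{KM_Ess}}]
	The \emph{singular ideal} $J_\sing$ is the closed ideal of sections in $C^*_\red(G,\Sigma)$ which vanish outside a meagre subset of $G$.
	The \emph{essential $C^*$-algebra} of the twist is $C^*_\ess(G,\Sigma)=C^*_\red(G,\Sigma)/J_\sing$, and we denote the quotient map by $q$.
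	Since $X$ is open in $G$, the map $EL$ vanishes on $J_\sing$.
	The induced map $q(f)\mapsto EL(f)$ is the \emph{canonical local expectation}.
\end{definition}

\begin{lemma}[{cf.\ \cite[Proposition~7.18]{KM_Ess}}]\label{lem-singular}
	A section $f\in C^*_\red(G,\Sigma)$ lies in $J_\sing$ if and only if $EL(f^*f)=0$.
	\begin{proof}
		Let $S=\{\gamma\in G:f(\gamma)\neq0\}$.
		By (\ref{eq-squares}), $EL(f^*f)=0$ means that $s(S)$ is meagre in $X$.
		As $f$ is the uniform limit of a sequence in $\Cc_c(G,\Sigma)$, countably many open bisections $U_k$ cover $S$.
		A subset of an open subspace is meagre in that subspace exactly when it is meagre in the whole space.
		So $S\cap U_k$ is meagre in $G$ if and only if $s(S\cap U_k)$ is meagre in $X$.
		Taking the union over $k$ shows that $S$ is meagre if and only if $s(S)$ is.
	\end{proof}
\end{lemma}

Thus $J_\sing$ is the largest ideal contained in $\ker(EL)$, which is how the essential quotient is characterised in \cite{KM_Ess}.

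\subsection{The Weyl twist}

A \emph{normaliser} of a $C^*$-subalgebra $A\subseteq B$ is an element $n\in B$ with $n^*An\subseteq A$ and $nAn^*\subseteq A$.
The set $N$ of normalisers contains $A$ and is closed under products and adjoints.
The inclusion is \emph{regular} if $N$ spans a dense subspace of $B$.
It is a \emph{masa inclusion} if $A$ is maximal abelian, that is, if $A$ is its own commutant in $B$.

Let $A=C_0(X)\subseteq B$ be a regular masa inclusion.
By \cite[Theorem~2.6]{Pitts_Units}, $A$ contains an approximate unit for $B$.
Hence $|n|=(n^*n)^{1/2}$ lies in $A$ for every $n\in N$, and we put $\dom(n)=\{x\in X:|n|(x)>0\}$.

\begin{proposition}[{\cite[1.6, 1.7]{Kumjian}}]\label{prop-alpha}
	For each $n\in N$ there is a unique homeomorphism $\alpha_n\colon\dom(n)\to\dom(n^*)$ such that
	\begin{equation}\label{eq-alpha}
		(n^*an)(x)=a(\alpha_n(x))\,|n|(x)^2\qquad\text{for }a\in A,\ x\in\dom(n).
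	\end{equation}
	As partial maps, $\alpha_{mn}=\alpha_m\circ\alpha_n$, $\alpha_{n^*}=\alpha_n^{-1}$, and $\alpha_a=\Id_{\dom(a)}$ for $a\in A$.
\end{proposition}

The \emph{Weyl groupoid} $G$ is the \'etale groupoid of germs $[\alpha_n,x]$, where $n\in N$ and $x\in\dom(n)$.
Its unit space is $X$, and $s[\alpha_n,x]=x$.
It is covered by the open bisections
\[
	U_n=\{[\alpha_n,x]:x\in\dom(n)\},
\]
which satisfy $U_mU_n=U_{mn}$, $U_n^{-1}=U_{n^*}$, and $U_a=\dom(a)$ for $a\in A$.

The \emph{Weyl twist} $\Sigma$ consists of the classes $[n,x]$ with $n\in N$ and $x\in\dom(n)$.
Here $[n,x]=[m,y]$ when $x=y$ and $na=mb$ for some $a,b\in A$ with $a(x),b(x)>0$.
Its operations are
\[
	[m,\alpha_n(x)][n,x]=[mn,x],\qquad [n,x]^{-1}=[n^*,\alpha_n(x)],\qquad z[n,x]=[zn,x].
\]

\begin{proposition}[{\cite[Proposition~4.14, Lemma~4.16]{Renault}}]\label{prop-Weyl}
	The map $[n,x]\mapsto[\alpha_n,x]$ makes $\Sigma$ a twist over $G$.
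	For $a\in A$ and $x\in\dom(a)$, the class $[a,x]$ corresponds to $(x,a(x)/|a(x)|)\in X\times\TT$.
	For $n\in N$, the map $(x,z)\mapsto[zn,x]$ is a homeomorphism $\dom(n)\times\TT\to\Sigma|_{U_n}$.
\end{proposition}

These constructions involve no expectation, and they do not require separability (see \cite[Section~3]{Raad}).

\section{Reconstruction of essential Cartan pairs}\label{sec-reconstruction}

\begin{definition}[\cite{Taylor}]
	A \emph{local expectation} for an inclusion $A\subseteq B$ is a completely positive contraction $E\colon B\to\Mloc(A)$ with $E|_A=\Id_A$.
	It is \emph{faithful} if $E(b^*b)=0$ only for $b=0$.
	An \emph{essential Cartan pair} is a regular masa inclusion which has a faithful local expectation.
\end{definition}

Since $E|_A$ is a ${}^*$-homomorphism, the multiplicative domain theorem \cite[Proposition~1.5.7]{BrownOzawa} gives $E(ab)=aE(b)$ and $E(ba)=E(b)a$ for $a\in A$ and $b\in B$.

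For the whole of this section, $A=C_0(X)\subseteq B$ is a regular masa inclusion with normalisers $N$ and Weyl twist $(G,\Sigma)$.

\subsection{Normalisers as sections}

For $n\in N$, let $\hat n$ be the section of $L$ which vanishes outside $U_n$ and is given on $U_n$ by
\[
	\hat n[\alpha_n,x]=|n|(x)\cdot[n,x].
\]

\begin{lemma}\label{lem-sections}
	The sections $\hat n$ lie in $C^*_\red(G,\Sigma)$ and span a dense subspace of it.
	For $m,n\in N$ and $a\in A$ we have $\widehat{mn}=\hat m\hat n$, $\widehat{n^*}=(\hat n)^*$, and $\hat a=a$.
	\begin{proof}
		By Proposition~\ref{prop-Weyl}, $\hat n$ is continuous on $U_n$, and $\hat a(x)=a(x)$ for $a\in A$.
		The function $|n|$ belongs to $C_0(\dom(n))$, so $\hat n\in\Cc_0(U_n,\Sigma)\subseteq C^*_\red(G,\Sigma)$.

		Substituting $a=m^*m$ and $a=nn^*$ in (\ref{eq-alpha}) gives, for $x\in\dom(n)$,
		\[
			|mn|(x)=|m|(\alpha_n(x))\,|n|(x),\qquad |n^*|(\alpha_n(x))=|n|(x).
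		\]
		The product $\hat m\hat n$ vanishes outside $U_mU_n=U_{mn}$.
		At a point of $U_{mn}$ the sum in (\ref{eq-convolution}) has a single non-zero term, so
		\[
			(\hat m\hat n)[\alpha_{mn},x]=|m|(\alpha_n(x))\,|n|(x)\cdot[m,\alpha_n(x)][n,x]=|mn|(x)\cdot[mn,x].
		\]
		Likewise $(\hat n)^*$ vanishes outside $U_{n^*}$, and its value at $[\alpha_{n^*},\alpha_n(x)]$ is
		\[
			|n|(x)\cdot[n,x]^{-1}=|n^*|(\alpha_n(x))\cdot[n^*,\alpha_n(x)].
		\]
		This proves the algebraic identities.

		For density, let $U$ be an open bisection.
		A partition of unity on $U$, subordinate to the sets $U\cap U_n$, writes any element of $\Cc_c(U,\Sigma)$ as a finite sum of sections $f\in\Cc_c(U_n,\Sigma)$ for various $n$.
		As $\hat n$ is continuous and nowhere zero on $U_n$, each such $f$ equals $\hat na=\widehat{na}$ for some $a\in C_c(\dom(n))$.
		So the span of the sections $\hat n$ contains $\Cc_c(G,\Sigma)$.
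	\end{proof}
\end{lemma}

\subsection{The expectation of a normaliser}

\begin{lemma}\label{lem-compress}
	Let $n\in N$ and let $W\subseteq X$ be open and non-empty.
	Then $ana\in A$ for some non-zero $a\in C_0(W)$.
	\begin{proof}
		If $\alpha_n$ moves some point of $W\cap\dom(n)$, shrink $W$ to an open neighbourhood of that point with $W\subseteq\dom(n)$ and $\alpha_n(W)\cap W=\emptyset$.
		Otherwise leave $W$ as it is.
		In either case, $\alpha_n$ sends no point of $W$ to a different point of $W$.

		Take any non-zero $a\in C_0(W)$ and put $m=ana$.
		Then $\alpha_m=\alpha_a\circ\alpha_n\circ\alpha_a$ is the identity on its domain, which may be empty.
		For positive $c\in A$ it follows that $m^*cm=c|m|^2$.
		Indeed, this holds on $\dom(m)$ by (\ref{eq-alpha}), and both sides vanish elsewhere because $0\leq m^*cm\leq\|c\||m|^2$.
		Applying this to $c$ and to $c^2$, we find
		\[
			(cm-mc)^*(cm-mc)=m^*c^2m-(m^*cm)c-c(m^*cm)+c|m|^2c=0.
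		\]
		So $m$ commutes with $A$, and $m\in A$ by maximality.
	\end{proof}
\end{lemma}

\begin{proposition}\label{prop-expectation}
	Every local expectation $E\colon B\to\Mloc(A)$ satisfies $E(n)=EL(\hat n)$ for all $n\in N$.
	\begin{proof}
		Suppose that $d=E(n)-EL(\hat n)$ is non-zero.
		Choose $W$ for $d$ as in Lemma~\ref{lem-detect}, and then $a\in C_0(W)$ as in Lemma~\ref{lem-compress}.
		Since $ana\in A$, Lemma~\ref{lem-sections} gives $a\hat na=\widehat{ana}=ana$.
		Both $E$ and $EL$ are $A$-bimodule maps which fix $A$, and $\Mloc(A)$ is commutative, so
		\[
			a^2d=E(ana)-EL(a\hat na)=ana-ana=0.
		\]
		As $a^2$ is a non-zero element of $C_0(W)$, this contradicts the choice of $W$.
	\end{proof}
\end{proposition}

\subsection{The graph of the isomorphism}

\begin{theorem}\label{thm-main}
	Let $A=C_0(X)\subseteq B$ be an essential Cartan pair with Weyl twist $(G,\Sigma)$ and faithful local expectation $E$.
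	There is a ${}^*$-isomorphism $\psi\colon C^*_\ess(G,\Sigma)\to B$ with $\psi(q(\hat n))=n$ for all $n\in N$.
	It restricts to the canonical isomorphism $C_0(G^{(0)})\cong A$, and $E\circ\psi$ is the canonical local expectation.
	\begin{proof}
		Define
		\[
			C=\clspan\{(n,\hat n):n\in N\}\subseteq B\oplus C^*_\red(G,\Sigma).
		\]
		By Lemma~\ref{lem-sections} the set of pairs $(n,\hat n)$ is closed under products and adjoints, so $C$ is a $C^*$-algebra.
		The coordinate projections $\pi\colon C\to B$ and $\rho\colon C\to C^*_\red(G,\Sigma)$ have dense range, the first by regularity and the second by Lemma~\ref{lem-sections}.
		Being ${}^*$-homomorphisms of $C^*$-algebras, they are surjective.

		By Proposition~\ref{prop-expectation}, the bounded linear maps $E\circ\pi$ and $EL\circ\rho$ agree on the pairs $(n,\hat n)$.
		Hence
		\begin{equation}\label{eq-agree}
			E(b)=EL(f)\qquad\text{for all }(b,f)\in C.
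		\end{equation}
		If $(b,f)\in C$ then $(b^*b,f^*f)\in C$, so faithfulness of $E$, equation (\ref{eq-agree}), and Lemma~\ref{lem-singular} give
		\begin{equation}\label{eq-kernels}
			b=0\iff E(b^*b)=0\iff EL(f^*f)=0\iff q(f)=0.
		\end{equation}
		The surjections $\pi$ and $q\circ\rho$ thus have the same kernel.
		So there is a ${}^*$-isomorphism $\psi\colon C^*_\ess(G,\Sigma)\to B$ with $\psi(q(f))=b$ for all $(b,f)\in C$.
		In particular $\psi(q(\hat n))=n$ for $n\in N$, and $\psi(q(a))=a$ for $a\in C_0(X)$ because $\hat a=a$.
		Finally, (\ref{eq-agree}) says that $E(\psi(q(f)))=EL(f)$ for every $f\in C^*_\red(G,\Sigma)$.
	\end{proof}
\end{theorem}

\section{Non-faithful expectations and an example}\label{sec-general}

Faithfulness was used only for the first equivalence in (\ref{eq-kernels}).
Without it, the same argument recovers the following known facts (cf.\ \cite[Theorem~3.5]{Pitts_I} and \cite[Section~4.2]{Taylor}).

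\begin{corollary}
	Let $A\subseteq B$ be a regular masa inclusion with Weyl twist $(G,\Sigma)$, and let $E$ be a local expectation.
	Then $E$ is the only local expectation, the set $\Nn=\{b\in B:E(b^*b)=0\}$ is a closed two-sided ideal, and $B/\Nn\cong C^*_\ess(G,\Sigma)$.
	\begin{proof}
		Uniqueness follows from Proposition~\ref{prop-expectation} and regularity.
		With $C$, $\pi$, and $\rho$ as above, the last two equivalences in (\ref{eq-kernels}) say that $\pi^{-1}(\Nn)=\ker(q\circ\rho)$.
		As $\pi$ is surjective, $\Nn=\pi(\ker(q\circ\rho))$ is a closed ideal, and $B/\Nn\cong C/\ker(q\circ\rho)\cong C^*_\ess(G,\Sigma)$.
	\end{proof}
\end{corollary}

Renault extends $n\mapsto\hat n$ to a linear map $B\to C^*_\red(G,\Sigma)$.
The following version of an example of Exel \cite{Exel} shows that this is impossible for essential Cartan pairs in general, which is why we work with the relation $C$.

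\begin{example}
	Let $\tau=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, and put $u=\tau\oplus1$ and $v=1\oplus\tau$ in $M_2\oplus M_2$.
	Then $1-u-v+uv=0$, so $1$, $u$, and $v$ span a $C^*$-algebra.
	Let $B$ consist of the continuous functions $[0,1]\to M_2\oplus M_2$ whose value at $0$ lies in this span, and let $A\subseteq B$ consist of those with diagonal values.
	The only diagonal matrices in the span are scalars, so the spectrum $X$ of $A$ is a union of four intervals joined at a point $x_0$.

	An element of $B$ commuting with $A$ is diagonal on $(0,1]$, hence everywhere, so $A$ is maximal abelian.
	The constant functions $1,u,v$ and the products of matrix units with functions in $C_0(0,1]$ are normalisers, and they span $B$.
	Taking diagonal entries gives a faithful local expectation $B\to C_{\mathrm b}(X\setminus\{x_0\})\subseteq\Mloc(A)$.
	So $A\subseteq B$ is an essential Cartan pair.

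	The normalisers $1,u,v,uv$ permute the four intervals in four different ways, so their germs at $x_0$ are distinct.
	Hence $f=\hat 1-\hat u-\hat v+\widehat{uv}$ is non-zero, although $1-u-v+uv=0$ in $B$.
	The pair $(0,f)$ belongs to $C$, and (\ref{eq-kernels}) shows that $f$ is singular.
\end{example}

\end{document}
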